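\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[lined,boxed,ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\one}{\vec{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mA}{\mathbf{A}}\newcommand{\mB}{\mathbf{B}}
\newcommand{\mC}{\mathbf{C}}\newcommand{\mE}{\mathbf{E}}
\newcommand{\mG}{\mathbf{G}}\newcommand{\mI}{\mathbf{I}}
\newcommand{\mJ}{\mathbf{J}}\newcommand{\mM}{\mathbf{M}}
\newcommand{\mP}{\mathbf{P}}\newcommand{\mR}{\mathbf{R}}
\newcommand{\mS}{\mathbf{S}}\newcommand{\mU}{\mathbf{U}}
\newcommand{\mW}{\mathbf{W}}\newcommand{\mX}{\mathbf{X}}
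\newcommand{\mZ}{\mathbf{Z}}

\title{Simpler Algorithms for Directed Laplacian Systems\\ and the Stationary Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen, Kelner, Peebles, Peng, Sidford, and Vladu showed that on a directed graph with $n$ vertices and $m$ edges one can solve Laplacian systems, and compute the stationary distribution, personalized PageRank vectors, hitting times, and escape probabilities, in time $m^{3/4}n+mn^{2/3}$, up to factors polylogarithmic in $n$, the accuracy, and the condition number. In this paper we give a short proof of their theorem, with the smaller bound $m\sqrt n$.

The proof rests on one observation. Pick $\sqrt n$ vertices of an Eulerian graph uniformly at random. On vectors that are constant on these vertices, the directed Laplacian is bounded by $O(\sqrt n\log n)$ times its symmetrization. This follows from a union bound and the Cauchy--Schwarz inequality. The remaining $\sqrt n$ dimensions are handled by inverting one small matrix. Apart from an undirected Laplacian solver, which the original proof also uses, we need only elementary linear algebra.
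\end{abstract}

\section{Introduction}

Many quantities attached to a random walk are solutions of linear systems in a graph Laplacian. For undirected graphs these systems can be solved in nearly linear time~\cite{ST14}, by algorithms that are now quite simple~\cite{KOSZ13,KS16}. For directed graphs, the first improvement on general purpose linear algebra was the $m^{3/4}n+mn^{2/3}$ bound of Cohen, Kelner, Peebles, Peng, Sidford, and Vladu~\cite{CKPPSV16}. They reduced the problem to Eulerian graphs, and later solvers have kept this plan. The known algorithms for the Eulerian case are of two kinds.

\begin{itemize}
\item \textbf{Low Rank Preconditioning}: The solver of~\cite{CKPPSV16} works with $\mL^\top\mU^+\mL$, where $\mU$ is the symmetrization of the Laplacian $\mL$. It proves a trace bound using the Fourier basis of a cycle and the effective resistance metric. It then estimates sampling probabilities by Johnson--Lindenstrauss projection, samples edges using a matrix Chernoff bound, inverts the result by the Woodbury identity, and runs Chebyshev iteration.
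\item \textbf{Directed Sparsification}: Later solvers run in almost linear~\cite{CKPPRSV17,KMP22} or nearly linear~\cite{CKKPPRS18,PS22} time. They alternate squaring or elimination with sparsification of Eulerian graphs. The sparsifiers have become smaller and simpler~\cite{JSSTZ25,PSZZ26}, but they still rest on a graph decomposition, and the solver must control their error over many rounds.
\end{itemize}

In this paper we prove the theorem of~\cite{CKPPSV16} with none of these tools. Throughout, $\Ot(\cdot)$ hides factors polylogarithmic in $n$ only, and $\kappa(\mL)=\norm{\mL}_2\norm{\mL^+}_2$.

\begin{thm}[Main Theorem]\label{thm:main}
Consider a strongly connected weighted directed graph with $n$ vertices, $m$ edges, Laplacian $\mL$, and random walk matrix $\mW$. Let $\epsilon\in(0,\frac12]$. With high probability, in time
\[
\Ot\big(m\sqrt n\,\log^2(n\kappa/\epsilon)\big)
\]
we can compute either of the following, without being given a bound on $\kappa$.
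\begin{enumerate}
\item For any $b\in\R^n$, a vector $x$ with $\norm{x-\mL^+b}_2\le\epsilon\norm{\mL^+b}_2$. Here $\kappa=\kappa(\mL)$.
\item A distribution within $\ell_1$ distance $\epsilon$ of the stationary distribution. Here $\kappa$ is either $\kappa(\mI-\mW)$ or the mixing time of the lazy walk.
\end{enumerate}
\end{thm}

Since $\Ot(m\sqrt n)=O(mn^{2/3})$, this implies the corresponding bounds of~\cite{CKPPSV16}, including their dependence on $\kappa$ and $\epsilon$. The same is true of our Eulerian solver (Theorem~\ref{thm:euler}) and of our bounds for PageRank, hitting times, escape probabilities, and diagonally dominant systems (Corollary~\ref{cor:apps}). As in~\cite{CKPPSV16}, we first count arithmetic operations and then check that words of logarithmic length suffice. We do not revisit their data structure for all-pairs commute times, which is a further application of the solver. Our algorithm is slower than the solvers based on sparsification. What it offers is a much shorter proof.

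\subsection{Approach}

\subsubsection{Solving Eulerian Systems}

On a directed cycle of length $q$, the form $z^\top\mL y$ can be about $q$ times larger than $\norm z_\mU\norm y_\mU$. This is why $\mU$ is a poor preconditioner for $\mL$. The loss comes from vectors $z$ that drift far from any one value as we go around the cycle. If $z$ returns to a fixed value every $\ell$ steps, the loss is only $O(\ell)$.

An Eulerian graph is a sum of at most $m$ weighted cycles. A random set $T$ of $\sqrt n$ vertices meets every run of $\ell=O(\sqrt n\log n)$ consecutive vertices on all of them. So the loss is $O(\ell)$ for every $z$ that is constant on $T$. For a suitable $\tau=O(\ell)$, a system in $\mL+\tau\mU$ is then easy: an undirected solve shrinks the error in all but $|T|$ dimensions, and a $|T|\times|T|$ system deals with those. Finally, $O(\tau\log\frac1\epsilon)$ such systems solve a system in $\mL$.

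The sampling lemma (Lemma~\ref{lem:key}) is, to our knowledge, new. The ingredients around it are not. Cycle decompositions were used to bound $\mL$ in~\cite{CKPPSV16}. Hitting long paths with random vertices is the device of Ullman and Yannakakis~\cite{UY91}. Adding a multiple of $\mU$ appears in~\cite{CKPPSV16} and, in the form used here, is the partial symmetrization of Kyng, Meierhans, and Probst Gutenberg~\cite{KMP22}. Pairing a symmetric solver with a small nonsymmetric coarse problem goes back to work of Xu~\cite{Xu92} on elliptic equations. The outer loop is the proximal point method~\cite{Roc76}.

\subsubsection{Reducing to the Eulerian Case}

We follow Ahmadinejad, Jambulapati, Saberi, and Sidford~\cite{AJSS19}. A rough solution of $(\mL+\alpha\mI)x=\one$ rescales $\mL+\alpha\mI$ into a submatrix of an Eulerian Laplacian, and a solver for $\mL+\alpha\mI$ lets us halve $\alpha$. Measuring residuals in $\ell_1$ makes the error analysis a few lines long, so we include it in full. To decide when $\alpha$ is small enough we test Doeblin's classical condition on one row of the PageRank matrix. This replaces the condition number estimation of~\cite{CKPPSV16}.

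\subsection{Paper Organization}
\begin{itemize}
\item \textbf{Section~\ref{sec:prelim}} fixes notation and states the undirected solver.
\item \textbf{Section~\ref{sec:euler}} gives the Eulerian solver, which is the heart of the paper.
\item \textbf{Section~\ref{sec:shift}} uses it to solve shifted diagonally dominant systems.
\item \textbf{Section~\ref{sec:stat}} proves Theorem~\ref{thm:main}.
\item \textbf{Section~\ref{sec:apps}} derives the applications.
\item \textbf{Appendix~\ref{sec:stable}} treats finite precision.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation}: We write $\one$ for the all ones vector, $e_i$ for a standard basis vector, and $\mA^+$ for the pseudoinverse. For positive semidefinite $\mA$ we set $\norm x_\mA=\sqrt{x^\top\mA x}$. Matrix norms are induced norms, so $\norm\mA_1$ is the largest absolute column sum. We assume $m\ge n\ge2$. High probability means probability $1-O(n^{-c})$ for a constant $c$ of our choice.

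\medskip\noindent\textbf{Laplacians}: A directed graph with weights $w_{ij}>0$ has Laplacian $\mL=\sum_{(i,j)}w_{ij}(e_i-e_j)e_i^\top$. If the graph is strongly connected, then by the Perron--Frobenius theorem $\mL$ has image $\one^\perp$ and its kernel is spanned by a positive vector $s$, which we scale so that $\norm s_1=1$. Random walk matrices $\mW$ are column stochastic. Thus $\mI-\mW$ is a Laplacian, and its vector $s$ is the stationary distribution. We call $\mL$ \emph{Eulerian} if $\mL\one=0$. In that case $\mU=\frac12(\mL+\mL^\top)$ is an undirected Laplacian and $y^\top\mL y=\norm y_\mU^2$.

\medskip\noindent\textbf{Diagonal Dominance}: A \emph{Z-matrix} has no positive entries off the diagonal. A Z-matrix $\mM$ is \emph{column diagonally dominant (CDD)} if $\one^\top\mM\ge0$, and is \emph{normalized} if its diagonal entries are at most $1$. We write $\mM_\alpha=\mM+\alpha\mI$. If $\mM$ is a normalized CDD Z-matrix, then $\mI-\mM$ is nonnegative and $\norm{\mI-\mM}_1\le1$. Hence $\norm\mM_1\le2$, and for $\alpha>0$ the series $\mM_\alpha^{-1}=\sum_{j\ge0}(\mI-\mM)^j/(1+\alpha)^{j+1}$ shows that
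\begin{equation}\label{eq:res}
\mM_\alpha^{-1}\ge0\ \text{ entrywise}\qquad\text{and}\qquad\norm{\mM_\alpha^{-1}}_1\le1/\alpha .
\end{equation}

\noindent\textbf{Undirected Solver}: We use the following result as a black box.

\begin{thm}[Kyng and Sachdeva~\cite{KS16}]\label{thm:undir}
Let $\mU$ be the Laplacian of a connected undirected graph with $m$ edges. In time $\Ot(m)$ we can, with high probability, construct a symmetric linear operator $\mZ$ that satisfies $\mZ^+\preceq\mU\preceq3\mZ^+$ and can be applied to a vector in time $\Ot(m)$.
\end{thm}

Their Theorem~1.1 gives a sparse Cholesky factorization of a matrix $\widetilde\mU$ with $\frac12\mU\preceq\widetilde\mU\preceq\frac32\mU$, and we take $\mZ=\frac32\widetilde\mU^+$.

\section{Eulerian Laplacian Solver}\label{sec:euler}

In this section $\mL$ is the Laplacian of a connected Eulerian graph and $\mU$ is its symmetrization. (A disconnected graph is handled one component at a time.) We prove the following.

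\begin{thm}[Eulerian Solver]\label{thm:euler}
Let $b\perp\one$, let $x_*=\mL^+b$, and let $\epsilon\in(0,\frac12]$. With high probability, Algorithm~\ref{alg:euler} runs in time $\Ot(m\sqrt n\log(1/\epsilon))$ and returns $x$ with $\norm{x-x_*}_\mU\le\epsilon\norm{x_*}_\mU$.
\end{thm}

Since $\norm{x_*}_\mU^2=x_*^\top b\le\norm{x_*}_\mU\norm b_{\mU^+}$, the error is also at most $\epsilon\norm b_{\mU^+}$, which is the guarantee of~\cite[Section~4]{CKPPSV16}. We prove the sampling lemma first, and then state and analyze the algorithm.

\subsection{Sampling Vertices}

Let $T$ be the set obtained from $k=\lceil\sqrt n\,\rceil$ independent uniform draws of a vertex, and let $\ell=\lceil(c+3)\sqrt n\ln n\rceil$.

\begin{lem}\label{lem:key}
With probability at least $1-n^{-c}$, for every $y$ and every $z$ that is constant on $T$,
\[
|z^\top\mL y|\le2\ell\,\norm z_\mU\norm y_\mU .
\]
\end{lem}

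\begin{proof}
Repeatedly subtract from the graph a simple directed cycle, weighted by its lightest edge. Each step keeps the graph Eulerian and deletes an edge. Thus $\mL=\sum_\gamma w_\gamma\mL_\gamma$, a sum over at most $m$ unit weight cycles $\gamma$ with coefficients $w_\gamma>0$. We fix this decomposition before drawing $T$. It is used only in the analysis.

The cycles of length greater than $\ell$ contain at most $mn\le n^3$ runs of $\ell$ consecutive vertices. Each run misses $T$ with probability $(1-\ell/n)^k\le n^{-c-3}$. So with probability at least $1-n^{-c}$ every run meets $T$, and we assume that this holds.

Fix a cycle $\gamma$, index its vertices cyclically, and put $(\nabla_\gamma y)_i=y_i-y_{i-1}$. Then
\[
z^\top\mL_\gamma y=\sum_i z_i\,(\nabla_\gamma y)_i\qquad\text{and}\qquad y^\top\mL_\gamma y=\tfrac12\norm{\nabla_\gamma y}_2^2 .
\]
There is a number $a$ such that for each $i$ one of $z_i,z_{i-1},\dots,z_{i-\ell+1}$ equals $a$. Indeed, if $\gamma$ is longer than $\ell$ we take the value of $z$ on $T$, and otherwise we take its value at any vertex of $\gamma$. Telescoping gives $|z_i-a|\le\sum_{j=0}^{\ell-1}|(\nabla_\gamma z)_{i-j}|$. The right side is a sum of $\ell$ cyclic shifts of one vector, so $\sum_i(z_i-a)^2\le\ell^2\norm{\nabla_\gamma z}_2^2$. The entries of $\nabla_\gamma y$ sum to zero, and therefore
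\[
|z^\top\mL_\gamma y|=\Big|\sum_i(z_i-a)(\nabla_\gamma y)_i\Big|\le\ell\,\norm{\nabla_\gamma z}_2\norm{\nabla_\gamma y}_2 .
\]
Multiply by $w_\gamma$ and sum over $\gamma$. Since $\sum_\gamma w_\gamma\norm{\nabla_\gamma y}_2^2=2\norm y_\mU^2$, and likewise for $z$, Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{The Algorithm}

Take $\mZ$ from Theorem~\ref{thm:undir}. Fix $r\in T$, and let $\mE$ be the matrix with columns $e_t-e_r$ for $t\in T\setminus\{r\}$. Thus $\mE^\top z=0$ exactly when $z$ is constant on $T$. Define
\[
\tau=18\ell,\qquad\mB=\mI+\tfrac1\tau\mZ\mL,\qquad\mC=\mE^\top\mB\mZ\mE .
\]
The matrix $\mC$ has fewer than $k$ rows and columns. It is the only dense matrix that we store.

\begin{algorithm}[H]
\caption{Eulerian Laplacian Solver}\label{alg:euler}
\DontPrintSemicolon
Construct $\mZ$, draw $T$, compute $\mC$ and $\mC^{-1}$, and set $x:=0$\;
\For{$\lceil2(\tau+1)\ln(2/\epsilon)\rceil$ rounds}{
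  $f:=x+\frac1\tau\mZ b$\;
  \For{$\lceil\log_2(4\tau+4)\rceil$ steps}{
    $x:=x+(f-\mB x)$\;
    $x:=x+\mZ\mE\mC^{-1}\mE^\top(f-\mB x)$\;
  }
}
\textbf{Output}: $x$
\end{algorithm}

\subsection{The Analysis}

We assume the conclusions of Theorem~\ref{thm:undir} and Lemma~\ref{lem:key}. All iterates lie in $\one^\perp$, and we equip this space with the inner product $\ip zy=z^\top\mZ^+y$ and its norm $\norm\cdot$. Then $\norm y^2\le\norm y_\mU^2\le3\norm y^2$ and $\ip z{(\mB-\mI)y}=\frac1\tau z^\top\mL y$. Let $\mathcal F$ be the subspace of vectors in $\one^\perp$ that are constant on $T$. For all $y\in\one^\perp$ and $z\in\mathcal F$ we get
\begin{align}
\ip y{\mB y}&\ge(1+\tfrac1\tau)\norm y^2,\label{eq:pos}\\
|\ip z{(\mB-\mI)y}|&\le\tfrac13\norm z\norm y,\label{eq:small}
\end{align}
where the second line is Lemma~\ref{lem:key}. By~\eqref{eq:pos}, $\mB$ is invertible on $\one^\perp$ and $\norm{\mB^{-1}}\le\frac\tau{\tau+1}$.

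\begin{lem}\label{lem:inner}
The matrix $\mC$ is invertible, and each step of the inner loop at least halves $\norm{x-\mB^{-1}f}$.
\end{lem}

\begin{proof}
We have $\ip{\mZ\mE v}z=v^\top\mE^\top z$. So $\mathcal F$ is the orthogonal complement of the image of $\mZ\mE$. Also $v^\top\mC v=\ip{\mZ\mE v}{\mB\mZ\mE v}>0$ for $v\ne0$ by~\eqref{eq:pos}, so $\mC$ is invertible.

Let $d$ be the error $x-\mB^{-1}f$ before the step, and let $d'$ and $d''$ be the errors after its two updates:
\[
d'=(\mI-\mB)d,\qquad d''=d'-\mZ\mE\mC^{-1}\mE^\top\mB d' .
\]
The second formula shows that $d'$ and $d''$ have the same orthogonal projection $z$ onto $\mathcal F$. It also gives $\mE^\top\mB d''=0$, that is, $\mB d''\in\mathcal F$. By~\eqref{eq:small},
\[
\norm z^2=\ip z{d'}\le\tfrac13\norm z\norm d .
\]
Using~\eqref{eq:pos}, then $\mB d''\in\mathcal F$, and then~\eqref{eq:small},
\[
\norm{d''}^2\le\ip{d''}{\mB d''}=\ip z{\mB d''}\le\tfrac43\norm z\norm{d''} .
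\]
Hence $\norm{d''}\le\frac43\norm z\le\frac49\norm d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Consider a round that starts at $x$ and ends at $x'$, and let $y=\mB^{-1}f$. Since $\mB x_*=x_*+\frac1\tau\mZ b$, we have $y-x_*=\mB^{-1}(x-x_*)$. Thus $\norm{y-x_*}\le\frac\tau{\tau+1}\norm{x-x_*}$, and in particular $\norm{x-y}\le2\norm{x-x_*}$. Lemma~\ref{lem:inner} gives $\norm{x'-y}\le\frac1{4\tau+4}\norm{x-y}$. Therefore
\begin{equation}\label{eq:outer}
\norm{x'-x_*}\le\Big(1-\frac1{2(\tau+1)}\Big)\norm{x-x_*} .
\end{equation}
The output satisfies $\norm{x-x_*}\le\frac\epsilon2\norm{x_*}$, and so $\norm{x-x_*}_\mU\le\epsilon\norm{x_*}_\mU$.

Computing $\mC$ one column at a time takes time $\Ot(mk)$, and inverting it takes time $O(k^3)=O(n^{3/2})$. An inner step applies each of $\mZ$, $\mL$, $\mE$, $\mE^\top$, and $\mC^{-1}$ a constant number of times, and takes time $\Ot(m+k^2)=\Ot(m)$. There are $\Ot(\sqrt n\log(1/\epsilon))$ inner steps.
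\end{proof}

\section{Solving Shifted Diagonally Dominant Systems}\label{sec:shift}

Here $\mM$ is a normalized CDD Z-matrix with $O(m)$ nonzero entries, and $\alpha\in(0,2n]$. We call $x$ an \emph{$\alpha$-scaling} of $\mM$ if $\norm{\mM_\alpha x-\one}_\infty\le\frac12$. The entries of $\mM$ lie in $[-1,1]$, so $\frac1{2n}\one$ is a $2n$-scaling. The following theorem is a version of the reduction in~\cite{AJSS19}. The bordering step in its proof is from~\cite[Section~5]{CKPPSV16}.

\begin{thm}\label{thm:shift}
Suppose that we are given an $\alpha$-scaling of $\mM$.
\begin{enumerate}
\item[(a)] For any $b$ and $\delta\in(0,\frac14]$ we can find $y$ with $\norm{\mM_\alpha y-b}_1\le\delta\norm b_1$ in time $\Ot(m\sqrt n\log\frac n{\alpha\delta})$. The same holds with $\mM_\alpha^\top$ in place of $\mM_\alpha$.
\item[(b)] For any $\alpha'\in[\alpha/2,\alpha]$ we can find an $\alpha'$-scaling in time $\Ot(m\sqrt n\log\frac{4n}\alpha)$.
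\end{enumerate}
Consequently, for $\alpha\le1$ an $\alpha$-scaling can be computed from scratch in time $\Ot(m\sqrt n\log^2\frac n\alpha)$.
\end{thm}

\begin{proof}
(a) Let $x$ be the scaling and let $\mX=\mathrm{diag}(x)$. By~\eqref{eq:res}, $x\ge0$ and $\norm x_1\le\frac{3n}{2\alpha}$. Moreover $(1+\alpha)x_i\ge(\mM_\alpha x)_i\ge\frac12$. The Z-matrix $\mA=\mM_\alpha\mX$ has nonnegative column sums, and its row sums are at least $\frac12$. Hence $\mS=\frac12(\mA+\mA^\top)$ is a symmetric Z-matrix with row sums at least $\frac14$, which implies $\mS\succeq\frac14\mI$. Both $\norm\mA_2$ and $\kappa(\mX)$ are at most $\poly(n)/\alpha$.

Let $\mJ$ be $\mI$ with the row $-\one^\top$ appended. Then
\[
\mJ\mA\mJ^\top=\begin{pmatrix}\mA&-\mA\one\\-\one^\top\mA&\one^\top\mA\one\end{pmatrix}
\]
is a connected Eulerian Laplacian with $O(m)$ edges and symmetrization $\mJ\mS\mJ^\top$. Any solution $v$ of $\mJ\mA\mJ^\top v=\mJ b$ has $\mJ^\top v=\mA^{-1}b$. Also $\norm v_{\mJ\mS\mJ^\top}=\norm{\mJ^\top v}_\mS$ for all $v$. So Theorem~\ref{thm:euler}, run with accuracy $\eta$, yields $u$ with $\norm{u-u_*}_\mS\le\eta\norm{u_*}_\mS$, where $u_*=\mA^{-1}b$. From $\norm{u_*}_\mS^2=u_*^\top b\le2\norm{u_*}_\mS\norm b_2$ we get
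\[
\norm{\mA u-b}_2\le2\norm\mA_2\norm{u-u_*}_\mS\le4\eta\norm\mA_2\norm b_2 .
\]
We take $\eta=\alpha\delta/\poly(n)$ and return $y=\mX u$. For the transpose, we solve $\mA^\top y=\mX b$ in the same way, with $\eta$ smaller by a factor of $\kappa(\mX)$.

(b) Start with $x'=0$ and repeat the following step. Compute $g=\one-\mM_{\alpha'}x'$, use (a) to find $y$ with $\norm{\mM_\alpha y-g}_1\le\frac16\norm g_1$, and add $y$ to $x'$. The new residual is $(g-\mM_\alpha y)+(\alpha-\alpha')y$. By~\eqref{eq:res} its $\ell_1$ norm is at most
\[
\tfrac16\norm g_1+\tfrac12\norm{\mM_\alpha y}_1\le\big(\tfrac16+\tfrac7{12}\big)\norm g_1=\tfrac34\norm g_1 .
\]
After $O(\log n)$ steps this norm has fallen from $n$ to at most $\frac12$.

The last claim follows by applying (b) $O(\log\frac n\alpha)$ times, starting from the $2n$-scaling.
\end{proof}

We check the residual in (a) and repeat the solve if it fails, so the answers are always correct. The expected time spent on repeats is an $O(n^{-c})$ fraction of the total. By Markov's inequality, our time bounds therefore hold with high probability however many solves we make.

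\section{Computing the Stationary Distribution and the Pseudoinverse}\label{sec:stat}

In this section $\mL$ is the normalized Laplacian of a strongly connected graph. We measure its conditioning by
\[
\mu=\max_{0\ne z\perp\one}\frac{\norm z_1}{\norm{\mL z}_1},
\]
which is at least $\frac12$. We first compare $\mu$ with the quantities in Theorem~\ref{thm:main}. We then show how small the shift $\alpha$ must be, and how to recognize such a shift.

The mixing time $\tmix$ is the least $t$ with $\norm{\widetilde\mW^t-s\one^\top}_1\le\frac12$, where $\widetilde\mW=\frac12(\mI+\mW)$.

\begin{lem}\label{lem:mu}
If the largest diagonal entry of $\mL$ is $1$, then $\mu\le2\sqrt n\,\kappa(\mL)$. If $\mL=\mI-\mW$, then $\mu\le\tmix$.
\end{lem}

\begin{proof}
Let $z\perp\one$ and $u=\mL^+\mL z$. Then $z=u-(\one^\top u)s$, so $\norm z_1\le2\norm u_1\le2\sqrt n\norm{\mL^+}_2\norm{\mL z}_1$. The first claim follows since $\norm\mL_2\ge1$. For the second, write $z=\frac12\sum_{j\ge0}\widetilde\mW^j\mL z$. Applying $\widetilde\mW$ never increases the $\ell_1$ norm, and applying $\widetilde\mW^{\tmix}$ at least halves it on $\one^\perp$.
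\end{proof}

Let $\mR=\alpha\mL_\alpha^{-1}$. This is a PageRank matrix. It is column stochastic, by~\eqref{eq:res} and $\one^\top\mL=0$, and it satisfies $\mL\mR=\mR\mL=\alpha(\mI-\mR)$.

\begin{lem}\label{lem:pr}
\begin{enumerate}
\item[(a)] $\norm{\mR-s\one^\top}_1\le2\alpha\mu$. If $x$ is an $\alpha$-scaling and $p=x/\norm x_1$, then $\norm{p-s}_1\le2\alpha\mu$.
\item[(b)] If all entries in some row of $\mR$ are at least $\frac1{2n}$, then $\mu\le2n/\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For any distribution $q$ we have $\mR q-s\perp\one$ and $\mL(\mR q-s)=\alpha(q-\mR q)$. So $\norm{\mR q-s}_1\le2\alpha\mu$. Apply this with $q=e_j$, and with $q$ proportional to $\mL_\alpha x$, for which $\mR q=p$.

(b) Let $v$ be the row. The matrix $\mR-\frac1{2n}e_v\one^\top$ is nonnegative, has column sums $1-\frac1{2n}$, and agrees with $\mR$ on $\one^\perp$. So for $z\perp\one$,
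\[
\tfrac1{2n}\norm z_1\le\norm{z-\mR z}_1=\tfrac1\alpha\norm{\mR\mL z}_1\le\tfrac1\alpha\norm{\mL z}_1 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:est}
In time $\Ot(m\sqrt n\log^2(4n\mu))$ we can compute $\bar\mu$ with $\mu\le\bar\mu\le64n^2\mu$.
\end{lem}

\begin{proof}
Use Theorem~\ref{thm:shift} to compute scalings for $\alpha=2n,n,\frac n2,\dots$. For each one, form $p$ as in Lemma~\ref{lem:pr} and let $v$ maximize $p_v$. Find $y$ with $\norm{\mL_\alpha^\top y-e_v}_1\le\frac1{8n}$. Since $\norm{\mR^\top}_\infty=1$, the vector $\alpha y$ is entrywise within $\frac1{8n}$ of row $v$ of $\mR$. If all its entries are at least $\frac5{8n}$, stop and return $\bar\mu=2n/\alpha$.

When we stop, Lemma~\ref{lem:pr}(b) gives $\mu\le\bar\mu$. If $\alpha\le\frac1{16n\mu}$, then Lemma~\ref{lem:pr}(a) gives $\mR_{vj}\ge p_v-4\alpha\mu\ge\frac3{4n}$ for all $j$, and we do stop. So the final $\alpha$ is at least $\frac1{32n\mu}$.
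\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the stationary distribution, take $\mL=\mI-\mW$. Rescale $\mL$ so that its largest diagonal entry is $1$; this can only decrease $\mu$ when $\mL=\mI-\mW$. Put $\eta=\frac\epsilon{20n}$, compute $\bar\mu$, and compute an $\alpha$-scaling for $\alpha=\eta/\bar\mu$. Lemma~\ref{lem:pr}(a) gives a distribution $p$ with $\norm{p-s}_1\le2\eta$, which proves the second part.

For the first part, compute $\alpha$ and $p$ in the same way for the given Laplacian. Replace $b$ by its projection onto $\one^\perp$, which does not change $x_*=\mL^+b$. Now $b=\mL x_*$, and so $\mL_\alpha^{-1}b=x_*-\mR x_*$. By Lemma~\ref{lem:pr}(a), this vector is within $\ell_1$ distance $2\eta\norm{x_*}_1$ of
\[
z=x_*-(\one^\top x_*)s .
\]
Use Theorem~\ref{thm:shift}(a) with $\delta=\alpha\eta$ to get $y$. By~\eqref{eq:res}, $\norm{y-\mL_\alpha^{-1}b}_1\le\eta\norm b_1\le2\eta\norm{x_*}_1$. Thus $\norm{y-z}_1\le4\eta\norm{x_*}_1$.

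Let $\mP_p$ and $\mP_s$ be the orthogonal projections onto $p^\perp$ and $s^\perp$, and return $\mP_py$. We have $\mP_sz=x_*$ and $\norm{\mP_p-\mP_s}_2\le4\norm{p-s}_2/\norm s_2\le8\eta\sqrt n$. Since $\norm z_2\le2\norm{x_*}_1$,
\[
\norm{\mP_py-x_*}_2\le\norm{y-z}_2+8\eta\sqrt n\,\norm z_2\le20\eta\sqrt n\,\norm{x_*}_1\le\epsilon\norm{x_*}_2 .
\]
The total time is $\Ot(m\sqrt n\log^2(n\mu/\epsilon))$, and Lemma~\ref{lem:mu} bounds $\mu$.
\end{proof}

\section{Applications}\label{sec:apps}

Each of the remaining quantities needs only shifted solves.

\begin{cor}\label{cor:apps}
Let $\epsilon\in(0,\frac12]$. With high probability we can compute the following.
\begin{enumerate}
\item \textbf{Personalized PageRank}: The vector $\beta(\mI-(1-\beta)\mW)^{-1}q$, for $\beta\in(0,1)$, to $\ell_2$ error $\epsilon\norm q_2$, in time $\Ot(m\sqrt n(\log^2\frac n\beta+\log\frac1\epsilon))$.
\item \textbf{Hitting Times and Escape Probabilities}: For every starting vertex $i$ of a strongly connected graph, the expected time $H_{iv}$ to reach a given vertex $v$, and the probability of reaching a given vertex $u$ before $v$. Given $0<\sigma\le\min_js_j$, we get additive error $\epsilon$ in time $\Ot(m\sqrt n\log^2\frac{n\tmix}{\sigma\epsilon})$.
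\item \textbf{Diagonally Dominant Systems}: A vector $y$ with $\norm{\mG y-b}_2\le\epsilon\norm b_2$, in time $\Ot(m\sqrt n\log^2\frac{n\kappa(\mG)}\epsilon)$. Here $\mG$ is row or column diagonally dominant, with $m$ nonzero entries and off-diagonal entries of any sign, and $b$ is in its image.
\end{enumerate}
\end{cor}

\begin{proof}
1. Apply Theorem~\ref{thm:shift} with $\mM=(1-\beta)(\mI-\mW)$, $\alpha=\beta$, $b=q$, and $\delta=\frac\epsilon{2\sqrt n}$. By~\eqref{eq:res}, $\beta y$ has the required accuracy.

2. Let $\mL=\mI-\mW$, and let $\mM$ be $\mL$ with the rows and columns of $\{v\}$, respectively $\{u,v\}$, deleted. Conditioning on the first step shows that the desired vector is $\mM^{-\top}g$, where $g=\one$, respectively $g_i=\mW_{ui}$.

Let $z_j$ be the expected number of visits to $j$ that a walk from $i$ makes before it reaches $v$. Then $z_v=0$, $\norm z_1=H_{iv}$, and $\mL z=e_i-e_v$. Hence $H_{iv}s_v\le\norm{z-H_{iv}s}_1\le2\mu$. Column $i$ of $\mM^{-1}$ counts the visits made before the walk reaches a deleted vertex, so $\norm{\mM^{-1}}_1\le K$ for $K=2\bar\mu/\sigma$. Also $0\le\mM_\alpha^{-1}\le\mM^{-1}$ entrywise, and $\mM^{-1}-\mM_\alpha^{-1}=\alpha\mM^{-1}\mM_\alpha^{-1}$. It therefore suffices to take $\alpha=\frac\epsilon{2K^2}$ and find $y$ with $\norm{\mM_\alpha^\top y-g}_\infty\le\frac\epsilon{2K}$.

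3. Scale $\mG$ so that its largest diagonal entry is $1$, and suppose first that it is column dominant. Let $\mP$ hold its positive off-diagonal entries. The double cover $\mM=\left(\begin{smallmatrix}\mG-\mP&-\mP\\-\mP&\mG-\mP\end{smallmatrix}\right)$ of Gremban~\cite{Gre96} is a normalized CDD Z-matrix. Solve $\mM_\alpha(y_1;y_2)\approx(b;-b)$ to accuracy $\delta$ and put $y=\frac12(y_1-y_2)$. Then $\mG_\alpha y=b+g$ with $\norm g_1\le\delta\norm b_1$. The series behind~\eqref{eq:res} gives $\norm{\alpha\mG_\alpha^{-1}}_1\le1$, and
\[
\mG y-b=(\mI-\alpha\mG_\alpha^{-1})(g-\alpha\mG^+b) .
\]
So with $\delta=\frac\epsilon{4n}$, the residual is small enough once $\alpha\le\frac\epsilon{4n\kappa(\mG)}$. We halve $\alpha$ until the residual is small enough. If $\mG$ is row dominant, use the transposed solver and the $\ell_\infty$ norm.
\end{proof}

\appendix
\section{Numerical Stability}\label{sec:stable}

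Here we check that words of $O(\log(n\kappa/\epsilon))$ bits suffice, at the price of further factors polylogarithmic in $n\kappa/\epsilon$. In Section~\ref{sec:apps}, $\kappa$ stands for the quantity that appears in the running time. As in~\cite[Appendix~A]{CKPPSV16}, we rely on stable versions of two standard routines. For inputs with norm and pseudoinverse norm at most $K$, both reach error $\delta$ using words of $O(\log(nK/\delta))$ bits.
\begin{enumerate}
\item An undirected Laplacian system can be solved in time $m\log^{O(1)}(nK/\delta)$~\cite{KOSZ13}.
\item A $k\times k$ matrix can be inverted in $O(k^3)$ operations, for instance by Householder QR~\cite{Hig02}.
\end{enumerate}

\noindent\textbf{The Eulerian Solver}: The analysis in Section~\ref{sec:euler} allows $\mZ=\mU^+$. We make this choice and apply $\mZ$ with the first routine. Scale so that $\norm\mU_2=\norm b_2=1$, and let $K=\norm{\mU^+}_2$. On $\one^\perp$ the norms $\norm\cdot$ and $\norm\cdot_2$ agree up to a factor of $\sqrt K$. The matrices $\mL$, $\mZ$, $\mE$, and $\mC$ have norm at most $\poly(nK)$. By~\eqref{eq:pos},
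\[
v^\top\mC v\ge v^\top\mE^\top\mU^+\mE v\ge\norm{\mE v}_2^2\ge\norm v_2^2,
\]
so $\norm{\mC^{-1}}_2\le1$ as well.

Suppose that every product, solve, and inversion has additive error at most $\delta$, and that we subtract the mean from $x$ after each update. An inner step consists of a constant number of products with the matrices above. On vectors of length $\poly(nK)$ it therefore differs from the exact step by at most $\delta'=\delta\cdot\poly(nK)$. By Lemma~\ref{lem:inner}, these errors add only $O(\delta')$ to the right side of~\eqref{eq:outer}. By~\eqref{eq:outer}, they add only $O(\tau\delta')$ to the final error. The same two inequalities keep the iterates of length $\poly(nK)$. Since $\norm{x_*}\ge1/\poly(nK)$, it suffices to take $\delta=\epsilon/\poly(nK)$.

\medskip\noindent\textbf{The Reduction}: In Theorem~\ref{thm:shift} we have $\frac14\mI\preceq\mS\preceq\frac{\poly(n)}\alpha\mI$ and $\mI\preceq\mJ^\top\mJ\preceq(n+1)\mI$. So every Eulerian system we solve has $K\le\poly(n)/\alpha$. Its matrix is computed exactly from $\mM$, $\alpha$, and the stored scaling, and hence is exactly Eulerian. If the entries of $\mM$ do not fit in a word we first round them up. This leaves a normalized CDD Z-matrix, and changes each residual by at most $\poly(n)/\alpha$ times the rounding error, relative to the right hand side.

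The iteration in Theorem~\ref{thm:shift}(b) contracts the residual by a factor of $\frac34$, so it tolerates an error of $1/\poly(n)$ in each step. Each scaling is computed starting from zero and is certified by its own residual, so no error passes from one value of $\alpha$ to the next. What remains is a constant number of vector operations per value of $\alpha$, on quantities of size $\poly(n/\alpha)$. Throughout, $1/\alpha\le\poly(n\kappa/\epsilon)$.

\end{document}
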